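\documentclass[a4paper,10pt]{amsart}
\title[A Fiberwise Proof of Yekutieli's Theorem]
{A Fiberwise Proof of Yekutieli's Theorem on Associative Deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\em Mathematics Subject Classification} 2020.
Primary: 16E35; Secondary: 16S80, 16D90, 53D55.}
\keywords{Tilting complexes, presilting complexes, associative deformations.}

\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}
\newtheorem{setup}[equation]{Setup}
\numberwithin{equation}{section}

\newcommand{\opn}{\operatorname}
\newcommand{\cat}[1]{\operatorname{\mathsf{#1}}}
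\newcommand{\mrm}[1]{\mathrm{#1}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Lotimes}{\otimes^{\mathrm{L}}}

\begin{document}

\begin{abstract}
We give a short proof of Yekutieli's theorem that a two-sided tilting complex
between associative deformations of connected commutative algebras is a
shifted invertible bimodule. The method is to count dimensions in the fibers
of a complex of projective modules.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $\K$ be a complete noetherian local commutative ring, and let $\m$ be its
maximal ideal. An {\em associative $\K$-deformation} is a flat, $\m$-adically
complete $\K$-algebra $A$ whose reduction $\bar{A} := A / \m A$ is
commutative. Star products on a manifold provide examples, with
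$\K = \mathbb{R}[[\hbar]]$.

Consider two such deformations $A$ and $B$, with $\opn{Spec} \bar{A}$ and
$\opn{Spec} \bar{B}$ connected. Yekutieli \cite[Theorem 2.7]{Ye2} proved that
every two-sided tilting complex over $B$-$A$ is a shift of an invertible
bimodule. He deduced that derived Morita equivalence of $A$ and $B$ implies
their classical Morita equivalence.

The proof in \cite{Ye2} passes through three kinds of rings. It starts from
the analogous theorem for local rings \cite[Theorem 2.3]{Ye1}. The theorem for
commutative rings \cite[Theorem 1.9]{Ye2} is obtained from it by identifying
the centers of the two algebras and localizing bimodule complexes. A base
change theorem for two-sided tilting complexes then gives the result modulo
$\m$, and a further argument with K\"unneth isomorphisms lifts it to $A$ and
$B$. We know of no other proof in the literature.

Here we prove the theorem directly (Theorem \ref{thm:main}), using none of
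these results. We forget the action of $B$, and look at the fibers of the
complex at the points of $\opn{Spec} \bar{A}$. Each fiber has cohomology in at
most one degree. Hence the total dimension of its cohomology is the absolute
value of the Euler characteristic, and cannot jump. So the same degree occurs
at every point, and Nakayama's Lemma disposes of all other degrees. This
argument occupies Section 1. Apart from textbook algebra, the only result we
quote is that derived equivalences preserve perfect complexes. That fact holds
for all rings, and the original proof needs it too.

The statement about Morita equivalence (Corollary \ref{cor:morita}) follows in
the same way, and no longer depends on the existence theorem for two-sided
tilting complexes. The sources of the ideas we use are listed in Remark
\ref{rem:history}.

\section{Fibers of Perfect Complexes}

This section deals with complexes of one-sided modules only. Algebras are
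associative, unital and central over their base ring. Modules are left modules,
unless we say otherwise. For a ring $C$ we write $\cat{D}(\cat{Mod} C)$ for the
derived category of $C$-modules. An object in it is {\em perfect} if it can be
represented by a bounded complex of finitely generated projective modules.

\begin{dfn}
A perfect complex $M \in \cat{D}(\cat{Mod} C)$ is called {\em presilting} if
\[ \opn{Hom}_{\cat{D}(\cat{Mod} C)}(M, M[i]) = 0 \quad \text{for all } i > 0 . \]
\end{dfn}

When $M$ is itself a bounded complex of finitely generated projectives, the
condition says that the complex $\opn{Hom}_C(M, M)$ is exact in positive
degrees.

\begin{lem}[Base change] \label{lem:base}
Let $R \to R'$ be a homomorphism of commutative rings, let $C$ be a flat
$R$-algebra, and let $M$ be a bounded complex of finitely generated projective
$C$-modules. If $M$ is presilting, then $M' := R' \otimes_R M$ is presilting
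over $C' := R' \otimes_R C$.
\end{lem}

\begin{proof}
Put $E := \opn{Hom}_C(M, M)$. Each $M^i$ is a direct summand of a finite free
$C$-module. Therefore $E$ is a bounded complex of flat $R$-modules, and
$R' \otimes_R E \cong \opn{Hom}_{C'}(M', M')$. Let $Z^i \subset E^i$ be the
module of cocycles. By assumption the sequences
\[ 0 \to Z^i \to E^i \to Z^{i+1} \to 0 \qquad (i \geq 0) \]
are exact. Descending induction on $i$ shows that all their terms are flat. So
they stay exact after applying $R' \otimes_R -$. Splicing them, we see that
$R' \otimes_R E$ is exact in positive degrees.
\end{proof}

From here on we work in the following situation.

\begin{setup} \label{setup}
$\K$ is a commutative ring, $\m \subset \K$ is an ideal, and $A$ is a flat
$\K$-algebra. The ideal $\m A$ lies in the Jacobson radical of $A$, and the
ring $\bar{A} := A / \m A$ is commutative with connected spectrum.
\end{setup}

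These conditions hold for $A$ if and only if they hold for the opposite algebra
$A^{\op}$.

Given $\p \in \opn{Spec} \bar{A}$, let $\kappa(\p)$ be its residue field. The
{\em fiber} at $\p$ of an $A$-module or complex $M$ is
\[ M(\p) := \kappa(\p) \otimes_A M . \]
Fibers of right modules and of homomorphisms are defined likewise. If $N$ is a
finitely generated projective module, then $N^* := \opn{Hom}_A(N, A)$ is a
finitely generated projective right module, $N^{**} \cong N$, and $N^*(\p)$ is
naturally the dual of the vector space $N(\p)$.

\begin{lem}[Nakayama] \label{lem:nak}
Let $\phi$ be a homomorphism between finitely generated left \textup{(}or
right\textup{)} $A$-modules. If $\phi$ is not surjective, then $\phi(\p)$ is
not surjective for some $\p \in \opn{Spec} \bar{A}$.
\end{lem}

\begin{proof}
The cokernel of $\phi$ is nonzero and finitely generated, so it has a simple
quotient. This quotient is killed by the Jacobson radical, hence by $\m A$.
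Thus it is isomorphic to $\kappa(\p)$ for some maximal ideal
$\p \subset \bar{A}$, and the cokernel has nonzero fiber at $\p$.
\end{proof}

\begin{thm} \label{thm:presilt}
Let $A$ be as in Setup \textup{\ref{setup}}, and let
$M \in \cat{D}(\cat{Mod} A)$ be a presilting complex. Then $M \cong P[n]$ for
some finitely generated projective $A$-module $P$ and integer $n$.
\end{thm}

\begin{proof}
Represent $M$ by a complex of finitely generated projective modules
\[ 0 \to M^a \xrightarrow{\dd^a} M^{a+1} \to \cdots \to M^{b-1}
\xrightarrow{\dd^{b-1}} M^b \to 0 , \]
with $b - a \geq 0$ as small as possible. We have to show that $a = b$. For
$\p \in \opn{Spec} \bar{A}$ define
\begin{equation} \label{eqn:h}
h^i(\p) := \dim \mrm{H}^i (M(\p)) =
\dim M^i(\p) - \opn{rank} \dd^i(\p) - \opn{rank} \dd^{i-1}(\p) .
\end{equation}

\medskip \noindent
{\em Step 1. For each $\p$, at most one of the numbers $h^i(\p)$ is nonzero.}
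Apply Lemma \ref{lem:base} to $\K \to \K / \m$ with $C = A$, and then to
$\bar{A} \to \kappa(\p)$ with $C = \bar{A}$. We find that $M(\p)$ is presilting
over the field $\kappa(\p)$. A complex of vector spaces is homotopy equivalent
to its cohomology, equipped with the zero differential. So for $i < j$ there
is no nonzero linear map $\mrm{H}^i (M(\p)) \to \mrm{H}^j (M(\p))$, and one of
these two spaces must vanish.

\medskip \noindent
{\em Step 2. The functions $h^i$ are constant.}
By Step 1 we have
\begin{equation} \label{eqn:euler}
\sum_i h^i(\p) = \Bigl| \sum_i (-1)^i h^i(\p) \Bigr| =
\Bigl| \sum_i (-1)^i \dim M^i(\p) \Bigr| .
\end{equation}
Fix $\p$. On some open neighborhood $U$ of $\p$ the projective modules
$\bar{A} \otimes_A M^i$ are all free, so the differentials are given by
matrices. A minor that is nonzero at $\p$ is nonzero near $\p$. Hence, after
shrinking $U$, formula (\ref{eqn:h}) gives $h^i(\q) \leq h^i(\p)$ for all $i$
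and all $\q \in U$. But $\sum_i h^i(\q) = \sum_i h^i(\p)$ by (\ref{eqn:euler}),
so these inequalities are equalities. Thus each $h^i$ is locally constant on
the connected space $\opn{Spec} \bar{A}$.

\medskip \noindent
{\em Step 3. We have $a = b$.}
Suppose $a < b$. If $\dd^{b-1}$ were surjective it would split, and replacing
$M^{b-1} \to M^b$ by its kernel would shorten the complex. So it is not
surjective, and Lemma \ref{lem:nak} gives a point $\p$ with $h^b(\p) > 0$.

Likewise, if the transpose $(M^{a+1})^* \to (M^a)^*$ of $\dd^a$ were
surjective, it would split. Then $\dd^a$ would be a split injection, and
replacing $M^a \to M^{a+1}$ by its cokernel would shorten the complex. So Lemma
\ref{lem:nak} gives a point $\q$ at which the transpose of $\dd^a(\q)$ is not
surjective. This means that $\dd^a(\q)$ is not injective, i.e.\ $h^a(\q) > 0$.

By Step 2, both $h^a(\p)$ and $h^b(\p)$ are positive. This contradicts Step 1.
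\end{proof}

\begin{rem} \label{rem:history}
The ingredients of this proof are not new. The closest earlier results are
those on two-sided tilting complexes over local and commutative rings, due to
Yekutieli \cite{Ye1, Ye2} and to Rouquier and Zimmermann \cite{RZ}. The idea of
playing the two ends of a complex against each other with Nakayama's Lemma,
and that of showing that the resulting degree is locally constant, come from
there. See also \cite{Fa} for invertible complexes over a commutative ring, and
\cite{Ne} for Azumaya algebras. Semicontinuity of the $h^i$ and local constancy
of the Euler characteristic are classical; cf.\ \cite[Section 5]{Mu}.

Silting theory originates in \cite{KV} and \cite{AI}. Lemma \ref{lem:base} is a
known variant of Rickard's argument in \cite[Theorem 2.1]{Ri2}. Versions of it
appear in the work of Eisele \cite{Ei}, Gnedin \cite{Gn} and Fushimi \cite{Fu}
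on reduction of silting complexes, and Iyama and Kimura \cite{IK} study silting
theory prime by prime over a central subring. The reduction theorems in these
papers are for algebras that are finite over the base ring (degreewise in
cohomology, in the case of \cite{Fu}), which a deformation usually is not.

What we add is the observation that the presilting condition alone survives
the passage $A \to \bar{A} \to \kappa(\p)$, and suffices for the conclusion.
Thus one can argue on $\opn{Spec} \bar{A}$ without localizing $A$, and without
carrying any bimodule structure along.
\end{rem}

\section{Tilting Complexes over Deformations}

In this section we bring in the second algebra. First we check that
deformations are covered by Section 1.

\begin{exa} \label{exa:def}
Let $A$ be an associative $\K$-deformation with $\opn{Spec} \bar{A}$ connected.
For $x \in \m A$ we have $x^i \in \m^i A$, so the series $\sum_{i \geq 0} x^i$
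converges to an inverse of $1 - x$. Hence the ideal $\m A$ lies in the Jacobson
radical, and $A$ is as in Setup \ref{setup}.
\end{exa}

All bimodules below are $\K$-central. A $B$-$A$-bimodule $P$ is
{\em invertible} if there are bimodule isomorphisms $P \otimes_A Q \cong B$ and
$Q \otimes_B P \cong A$ for some $A$-$B$-bimodule $Q$. The derived version of
this notion is due to Rickard \cite{Ri2}.

\begin{dfn}
Suppose $A$ and $B$ are flat over $\K$. A complex
$T \in \cat{D}^{\mrm{b}}(\cat{Mod} B \otimes_{\K} A^{\op})$
is a {\em two-sided tilting complex over $B$-$A$ relative to $\K$} if it has an
{\em inverse}, that is, a complex
$S \in \cat{D}^{\mrm{b}}(\cat{Mod} A \otimes_{\K} B^{\op})$ such that
\[ T \Lotimes_A S \cong B \quad \text{and} \quad S \Lotimes_B T \cong A \]
in the derived categories of $B$-$B$-bimodules and of $A$-$A$-bimodules.
\end{dfn}

We quote one standard fact; see \cite[Propositions 6.1--6.3]{Ri1}.

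\begin{prop}[Rickard] \label{prop:perf}
Let $C$ and $C'$ be arbitrary rings, and let $\star$ be either $-$ or
$\mrm{b}$. Any equivalence of triangulated categories
$F : \cat{D}^{\star}(\cat{Mod} C) \to \cat{D}^{\star}(\cat{Mod} C')$
sends perfect complexes to perfect complexes.
\end{prop}

In particular $F(C)$ is presilting, because $C$ is presilting and $F$ is fully
faithful.

We can now prove the main result. In view of Example \ref{exa:def}, it contains
\cite[Theorem 2.7]{Ye2}.

\begin{thm} \label{thm:main}
Let $\K$ and $A$ be as in Setup \textup{\ref{setup}}, let $B$ be a flat
$\K$-algebra, and let $T$ be a two-sided tilting complex over $B$-$A$ relative
to $\K$. Then there are an invertible $B$-$A$-bimodule $P$ and an integer $n$
such that
\[ T \cong P[n] \]
in $\cat{D}^{\mrm{b}}(\cat{Mod} B \otimes_{\K} A^{\op})$.
\end{thm}

\begin{proof}
If $B = 0$ then $T = 0$ and $A = 0$; so assume $B \neq 0$. Let $S$ be an
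inverse of $T$. The functors
\[ \begin{aligned}
- \Lotimes_B T & : \cat{D}^{-}(\cat{Mod} B^{\op}) \to
\cat{D}^{-}(\cat{Mod} A^{\op}) , \\
S \Lotimes_B - & : \cat{D}^{-}(\cat{Mod} B) \to \cat{D}^{-}(\cat{Mod} A)
\end{aligned} \]
are equivalences, with quasi-inverses $- \Lotimes_A S$ and $T \Lotimes_A -$.
They send $B$ to $T$ and to $S$ respectively. Hence $T$ is presilting over
$A^{\op}$, and $S$ is presilting over $A$.

By Theorem \ref{thm:presilt}, the cohomology of $T$ is concentrated in a single
degree $-n$, and the bimodule $P := \mrm{H}^{-n} T$ is projective over
$A^{\op}$. By the same theorem the cohomology of $S$ is concentrated in a
single degree $-m$; put $Q := \mrm{H}^{-m} S$. Truncation gives isomorphisms
$T \cong P[n]$ and $S \cong Q[m]$ in the derived categories of bimodules.

Since $P$ is projective over $A^{\op}$, we have
\[ B \cong T \Lotimes_A S \cong (P \otimes_A Q)[n + m] . \]
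Therefore $n + m = 0$, and $P \otimes_A Q \cong B$ as bimodules. It follows
that
\[ A \cong \mrm{H}^0 (S \Lotimes_B T) \cong \mrm{H}^0 (Q \Lotimes_B P)
\cong Q \otimes_B P \]
as bimodules. So $P$ is invertible.
\end{proof}

The next two statements contain \cite[Corollaries 2.8 and 2.9]{Ye2}.

\begin{cor} \label{cor:morita}
Let $\K$ and $A$ be as in Setup \textup{\ref{setup}}, and let $B$ be any
$\K$-algebra. Suppose there is a $\K$-linear equivalence of triangulated
categories
$F : \cat{D}^{\mrm{b}}(\cat{Mod} B) \to \cat{D}^{\mrm{b}}(\cat{Mod} A)$.
Then there is a $\K$-linear equivalence $\cat{Mod} B \to \cat{Mod} A$. If in
addition $\bar{B} := B / \m B$ is commutative, then $\bar{A} \cong \bar{B}$ as
$\K / \m$-algebras.
\end{cor}

\begin{proof}
The complex $F(B)$ is presilting. By Theorem \ref{thm:presilt} we may assume,
after composing $F$ with a shift, that $F(B) \cong Q$ for a finitely generated
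projective $A$-module $Q$. Then $\opn{End}_A(Q) \cong B^{\op}$ as
$\K$-algebras.

Take a nonzero $A$-module $N$, and write $N \cong F(L)$. The group
\[ \opn{Hom}_{\cat{D}(\cat{Mod} A)}(Q, N[i]) \cong \mrm{H}^i L \]
is nonzero for some $i$, and this $i$ is $0$ because $Q$ is projective. So the
projective module $Q$ has a nonzero map to every nonzero module, and is thus a
generator. By the classical Morita theorem $Q$ is an invertible
$A$-$B$-bimodule, and $Q \otimes_B -$ is the desired equivalence.

The $\bar{A}$-$\bar{B}$-bimodule $Q / \m Q$ is invertible too, so it induces an
isomorphism of $\K / \m$-algebras between the centers of $\bar{A}$ and
$\bar{B}$.
\end{proof}

Let $\opn{Pic}_{\K}(A)$ and $\opn{DPic}_{\K}(A)$ be the groups of isomorphism
classes of invertible bimodules, and of two-sided tilting complexes, over
$A$-$A$ relative to $\K$.

\begin{cor}
Let $\K$ and $A$ be as in Setup \textup{\ref{setup}}, with $A \neq 0$. Then
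$(P, n) \mapsto P[n]$ is a group isomorphism
\[ \opn{Pic}_{\K}(A) \times \Z \to \opn{DPic}_{\K}(A) . \]
\end{cor}

\begin{proof}
This homomorphism is injective, since $P$ and $n$ can be read off from the
cohomology of $P[n]$. It is surjective by Theorem \ref{thm:main}.
\end{proof}

\begin{rem}
Setup \ref{setup} allows $\m = 0$. In that case Theorem \ref{thm:main} is the
theorem for commutative rings, \cite[Theorem 1.9]{Ye2}. So the main input of
the original proof is recovered here as a special case.
\end{rem}

\end{document}
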